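# Why Is Responsibility Hard to Compute?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The degree of responsibility grades how much an outcome depends on one variable of a system. Chockler, Halpern, and Kupferman proved that computing it is $\mathrm{FP}^{\mathrm{NP}[\log n]}$-complete, both in Boolean circuits and in binary causal models. Their lower bound rests on Krentel's completeness theorem for clique size, which is itself obtained by a chain of reductions. We replace the whole chain by one disjunction, with a disjunct for each run of the oracle machine. The only outside result needed is the NP-completeness of satisfiability.

## 1 Introduction

When a system satisfies its specification, we may want to know which of its parts made this happen. A first test is to change one part and see whether the specification fails. This test says little about systems with redundancy. Suppose that a service is available as long as one of its servers is up. No single failure matters, whether there are two servers or fifty. Yet each of two servers is clearly more important than each of fifty.

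The *degree of responsibility* [Chockler and Halpern 2004], which builds on the account of causality of Halpern and Pearl [2001], captures the difference. A variable has degree $1/(k+1)$ if $k$ other changes are needed before it decides the outcome. Our servers thus get $1/2$ and $1/50$. Chockler, Halpern, and Kupferman [2003], henceforth CHK, applied this notion to model checking. Their main theorem says that computing it is $\mathrm{FP}^{\mathrm{NP}[\log n]}$-complete.

Where does the hardness come from? CHK reduce from the problem of computing the size of a largest clique, and later work on responsibility in databases starts from the same problem [Bertossi and Salimi 2015]. Most of the work is then done by the theorem of Krentel [1988] that clique size is complete. That theorem converts an oracle machine to a nondeterministic machine whose output is to be maximized, and goes on through optimization problems on formulas to graphs. Creignou, Pichler, and Woltran [2018] give a more direct treatment for decision problems about models of optimal cardinality. They still pass through two intermediate complete problems, and work inside the Cook–Levin tableau to reach the output bits of the machine. Chockler and Halpern [2004] treat nonbinary models by a generic reduction, again through an intermediate optimization problem.

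We show that none of these intermediate steps is needed for the theorem of CHK. A machine that asks logarithmically many questions has only polynomially many runs on a given input, so the reduction can execute them all instead of encoding the machine. We write one disjunct for each run, and make later disjuncts more expensive to satisfy. The degree of responsibility of one variable then reveals the number of the correct run.

The ingredients are familiar. Krentel identified the correct oracle answers as the lexicographically best sequence whose positive answers are all true. Listing all runs is the standard way to make logarithmically many queries nonadaptive (see [Buss and Hay 1991]). Simulating a cost by extra variables is also standard, and is used by Creignou et al. Like CHK, we use binary search for the upper bound, and a variable that every satisfying assignment must set to $1$ for the lower bound. Our contribution is the one-step reduction that results from combining these ideas.

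## 2 Definitions and Notations

In this section, we recall the definitions of responsibility from Section 2 of CHK and fix the notion of completeness.

### 2.1 Binary causal models

A *binary causal model* $M$ has a finite set $\mathcal V$ of Boolean variables, arranged in a directed acyclic graph. A *context* $\vec u$ gives values to the variables without parents. Every other variable has an equation, given explicitly (say, by a circuit), that determines it from its parents. For a Boolean formula $\varphi$ over $\mathcal V$, we write $(M,\vec u)\models[\vec W\leftarrow\vec w]\varphi$ if $\varphi$ holds when the variables in $\vec W$ are forced to the values $\vec w$ and the others are computed as usual. This can be checked in polynomial time.

**Definition 2.1 (Responsibility in models).** A set $\vec W\subseteq\mathcal V\setminus\{X\}$, together with a setting $\vec w$, is a *witness* for $X=x$ and $\varphi$ in $(M,\vec u)$ if the following hold:

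- **AC1.** $(M,\vec u)\models (X=x)\wedge\varphi$.
- **AC2(a).** $(M,\vec u)\models[X\leftarrow 1-x,\ \vec W\leftarrow\vec w]\neg\varphi$.
- **AC2(b).** $(M,\vec u)\models[X\leftarrow x,\ \vec W\leftarrow\vec w]\varphi$.

The *degree of responsibility* of $X=x$ for $\varphi$ is $1/(1+|\vec W|)$ for a smallest witness, and $0$ if there is no witness.

Appendix A discusses how this definition relates to the general framework of Halpern and Pearl.

### 2.2 Responsibility in Boolean circuits

Circuits have binary $\wedge$ and $\vee$ gates, with negation applied only to inputs. Every propositional formula can be put in this form in polynomial time. For an assignment $f$ and a set $\vec Z$ of input variables, let $\tilde f_{\vec Z}$ be $f$ with the values in $\vec Z$ flipped.

**Definition 2.2 (Responsibility in circuits).** Let $X$ be an input variable of a circuit $\mathcal C$. A set $\vec Z$ of other input variables *makes $X$ critical* under $f$ if
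$$\mathcal C(f)=\mathcal C(\tilde f_{\vec Z})\ne\mathcal C(\tilde f_{\vec Z\cup\{X\}}).$$
The degree $dr(\mathcal C,X,f)$ is $1/(1+|\vec Z|)$ for a smallest such set, and $0$ if there is none.

For example, if $f$ is identically $0$, then $dr(X\wedge(Y\vee Z),X,f)=1/2$, since one of $Y$ and $Z$ must be flipped before $X$ matters.

### 2.3 Completeness

A function is in $\mathrm{FP}^{\mathrm{NP}[\log n]}$ if a deterministic polynomial-time machine computes it with $O(\log n)$ queries to an NP oracle, where $n$ is the input length. By the Cook–Levin theorem, every NP language has a polynomial-time many-one reduction to satisfiability of CNF formulas [Cook 1971; Levin 1973]. We may therefore assume that each query asks whether such a formula is satisfiable. By adding counters, we may also assume that the machine respects its bounds on time and queries even when it receives wrong answers.

Hardness refers to *metric reductions*, as in [Krentel 1988] and in the proof of CHK. That is, $h$ is hard if for every $g$ in the class there are polynomial-time functions $R$ and $S$ such that $g(a)=S(a,h(R(a)))$ for all inputs $a$.

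## 3 The Complexity of Computing Responsibility

Let RESP-CIRCUIT be the problem of computing $dr(\mathcal C,X,f)$ from $\mathcal C$, $X$, and $f$. In this section we prove the following two results, which are Theorems 4.1 and 4.2 of CHK. We treat circuits first, and then reuse the construction for models.

**Theorem 3.1.** *The function RESP-CIRCUIT is complete for $\mathrm{FP}^{\mathrm{NP}[\log n]}$.*

**Theorem 3.2.** *The degree of responsibility in binary causal models is complete for $\mathrm{FP}^{\mathrm{NP}[\log n]}$.*

### 3.1 Proof of Theorem 3.1

We begin with membership. Whether some set of size at most $i$ makes $X$ critical is an NP question: guess the set and evaluate the circuit three times. If there are $n$ variables, the least size of such a set is one of $0,\dots,n-1,\infty$. Binary search finds it with $\lceil\log_2(n+1)\rceil$ queries.

For hardness, let $g\in\mathrm{FP}^{\mathrm{NP}[\log n]}$ be computed by a machine $A$ as in Section 2.3, and fix an input $a$. Execute $A$ on $a$, trying both answers to every query. This gives $N\le 2^{O(\log|a|)}$ runs, and so takes polynomial time. Number the runs $1,\dots,N$ in lexicographic order of their answers, with "yes" before "no". Let $r$ be the number of the run in which all the answers are correct. It suffices to find $r$, since that run outputs $g(a)$.

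Let $\varphi_t$ be the conjunction of the queries answered "yes" in run $t$, with variables renamed so that no two queries share one. (An empty conjunction is true.) Then
$$r\text{ is the least }t\text{ for which }\varphi_t\text{ is satisfiable.}\tag{1}$$
Indeed, $\varphi_r$ is a conjunction of satisfiable formulas on disjoint variables. If $t<r$, then runs $t$ and $r$ coincide until some query gets "yes" in run $t$ and "no" in run $r$. This query is unsatisfiable, and it is a conjunct of $\varphi_t$.

Let $L$ be one more than the total number of variables in $\varphi_1,\dots,\varphi_N$. Take new variables $X_1,\dots,X_{NL}$, and construct, in polynomial time, the formula
$$\boxed{\ \mathcal C=\bigvee_{t=1}^{N}\bigl(\varphi_t\wedge X_1\wedge X_2\wedge\dots\wedge X_{tL}\bigr).\ }$$
Let $f$ be identically $0$, and let $\mu$ be the least number of ones in an assignment satisfying $\mathcal C$. Since $\mathcal C$ is false whenever $X_1=0$, a set $\vec Z$ not containing $X_1$ makes $X_1$ critical exactly when $\tilde f_{\vec Z\cup\{X_1\}}$ satisfies $\mathcal C$. Hence
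$$dr(\mathcal C,X_1,f)=1/\mu.\tag{2}$$

By (1), only disjuncts with $t\ge r$ can be satisfied, so $\mu\ge rL$. Disjunct $r$ can be satisfied by setting $X_1,\dots,X_{rL}$ and fewer than $L$ other variables to $1$, so $\mu<(r+1)L$. Thus $r=\lfloor\mu/L\rfloor$, and $g(a)$ can be computed in polynomial time from $a$ and $dr(\mathcal C,X_1,f)$. ∎

### 3.2 Proof of Theorem 3.2

A witness of size at most $i$ can be guessed and then verified by three evaluations of the model. Membership follows by the same binary search.

For hardness, take the model whose variables are the input variables of the formula $\mathcal C$ above, with no edges, in the context where all of them are $0$. Consider $X_1=0$ and $\varphi=\neg\mathcal C$, for which AC1 holds. Forcing a variable to $0$ has no effect in this model, so a smallest witness sets all of its variables to $1$. For such a setting, AC2 says exactly that $\vec W$ makes $X_1$ critical in $\mathcal C$ under $f$. The degree of responsibility is therefore $1/\mu$, and we recover $g(a)$ as before. ∎

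## 4 Conclusion

The hardness of responsibility comes down to two facts. The correct run of an oracle machine is the first run whose positive answers are all true, and a smallest set of changes selects the first satisfiable disjunct of a suitably padded formula.

The circuit that we construct is a propositional formula, so the lower bound does not depend on sharing gates. The clique reduction of CHK happens to produce formulas of a more special kind, namely monotone 2-CNF formulas. This restriction is not part of their theorem, but Appendix B shows that it also follows quickly from (1).

## A The General Definition of Causality

This appendix concerns the scope of Theorem 3.2 and is not used in its proof. The general definition of Halpern and Pearl [2001] has a stronger form of AC2(b). It requires $\varphi$ to remain true when, in addition, any set of variables outside $\vec W\cup\{X\}$ is reset to its actual values. In binary models the two forms give the same causes [Eiter and Lukasiewicz 2002].

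Resetting has no effect in a model without edges, so our lower bound holds for the stronger form too. If only the reset of *all* these variables is tested, as in condition AC2′ in the appendix of CHK, then our upper bound also holds unchanged. Testing every subset, however, changes the complexity of finding a smallest witness.

**Proposition A.1.** *With the stronger form of AC2(b), deciding whether the degree of responsibility in a binary model reaches a given threshold is $\Sigma_2^P$-hard.*

**Proof:** Deciding the truth of $\exists Y_1\dots Y_m\,\forall T_1\dots T_\ell\,\psi$, for propositional $\psi$, is $\Sigma_2^P$-complete [Wrathall 1976]. Take parentless variables $X$, $S$, $Y_j$, and $Y'_j$, all $0$ in the context, and the equations $T_i=S$. Consider $X=0$ and $\varphi=\neg\theta$, where
$$\theta=S\wedge\bigwedge_{j=1}^m(Y_j\vee Y_j')\wedge\bigl((X\wedge T_1\wedge\dots\wedge T_\ell)\vee(\neg X\wedge\neg\psi)\bigr).$$
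AC1 holds. By AC2(a), a witness must set $S$ and one variable of each pair $Y_j,Y'_j$ to $1$. A witness of size $m+1$ does nothing else, and thus amounts to a choice $\vec y$ of values for $\vec Y$. Every such choice satisfies AC2(a).

With $X=0$, resetting subsets of the remaining variables makes $\vec T$ range over all assignments and changes nothing else. The stronger AC2(b) therefore says that $\forall\vec T\,\psi(\vec y,\vec T)$. So the degree is at least $1/(m+2)$ iff the quantified formula is true. ∎

Thus, unless the polynomial hierarchy collapses, Theorem 3.2 does not extend from the definition under which CHK state it to the stronger one.

## B Monotone Formulas

**Proposition B.1.** *RESP-CIRCUIT remains hard for monotone 2-CNF formulas.*

**Proof:** The formulas $\varphi_t$ in (1) are in CNF. By adding tautological clauses, give them all the same number $c\ge1$ of clauses. Following Karp [1972], form a graph on the literal occurrences of $\varphi_t$, joining two if they lie in different clauses and are not complementary. Its largest clique has size $c$ if $\varphi_t$ is satisfiable, and at most $c-1$ otherwise.

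Replace each node by $N$ mutually adjacent copies that inherit its edges. Then add $N-t$ nodes, each adjacent to all other nodes of this graph. The largest clique now has size $Nc+N-t$ if $\varphi_t$ is satisfiable, and less than $Nc$ otherwise. By (1), the disjoint union $G$ of these $N$ graphs has clique number $\omega=Nc+N-r$.

Finally, as in CHK, take $X\wedge\bigwedge(U\vee V)$, where the conjunction ranges over pairs of distinct nonadjacent nodes of $G$. This formula holds iff $X=1$ and the nodes assigned $0$ form a clique. By the argument for (2), the degree of responsibility of $X$ under the all-zero assignment is $1/(1+v-\omega)$, where $v$ is the number of nodes of $G$. This determines $r$. ∎
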